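# Koszul duality for Kac–Moody groups from a recognition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the four Koszul dualities of Bezrukavnikov and Yun, with their compatibilities. The main step is a recognition theorem: rank one data, braid relations up to isomorphism, and orthogonality of standard and costandard objects force a monoidal category to be described by Bott–Samelson bimodules. The same theorem applies to the equivariant, monodromic, parabolic and Whittaker categories.

## 1. Statement and context

Let $G\supset B=HU$ be a split Kac–Moody group over $\mathbb F_q$, with Weyl group $(W,\Sigma)$ and Langlands dual $G^\vee$. The Cartan matrix is arbitrary. As in [BY] it comes with a realization, so $W$ acts faithfully on $X^*(H)$. Put $k=\overline{\mathbb Q}_\ell$ and fix $q^{1/2}\in k$.

Let $\Theta\subset\Sigma$ generate a finite group $W_\Theta$. Let $P_\Theta$ be the parabolic subgroup, $U^\Theta$ its unipotent radical, and $U_\Theta^-$ the negative maximal unipotent subgroup of its Levi factor. Let $\chi$ be a generic character of $U^-_\Theta$. Set
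$$\mathcal E_\Theta=D^b_m(P_\Theta\backslash G/B),\qquad \overline{\mathcal E}_\Theta=D^b_m(P_\Theta\backslash G/U),\qquad \overline{\mathcal M}_\Theta=D^b_m((U^\Theta U^-_\Theta,\chi)\backslash G/B).$$
Let $\mathcal M_\Theta$ be the completed category of $(U^\Theta U_\Theta^-,\chi)$-equivariant, unipotently monodromic mixed complexes on $G/U$ (see §4.2). We omit $\Theta$ when it is empty. Frobenius is not assumed to act semisimply.

We write $\operatorname{Ext}$ for geometric Ext groups, computed over $\overline{\mathbb F}_q$. The regrading $\phi$ of $D^b_m(\mathrm{pt})$ moves the part of degree $a$ and weight $b$ to degree $a-b$, and inverts Frobenius. Thus $\phi(k(1))=k[-2](-1)$ and $\phi^2\cong\mathrm{id}$.

**Theorem 1** (Bezrukavnikov–Yun). *There are triangulated equivalences*
$$\Phi_\Theta:\mathcal E_\Theta(G)\xrightarrow{\sim}\mathcal M_\Theta(G^\vee),\qquad \Psi_\Theta:\overline{\mathcal E}_\Theta(G)\xrightarrow{\sim}\overline{\mathcal M}_\Theta(G^\vee)$$
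*with the following properties.*

(a) *$\Phi$ is monoidal. Via $\Phi$, the functor $\Phi_\Theta$ respects right convolution and $\Psi$ respects left convolution. Pushforward to $P_\Theta\backslash G$ corresponds to Whittaker averaging, and so their adjoints correspond.*

(b) *Each equivalence $\Xi$ satisfies $\Xi(X\otimes M)\cong\Xi(X)\otimes\phi(M)$ for $M\in D^b_m(\mathrm{pt})$. It identifies $\phi\operatorname{Ext}^*(X,Y)$ with the Frobenius-finite part of $\operatorname{Ext}^*(\Xi X,\Xi Y)$. The functor $\Phi$ matches Chern classes with logarithms of monodromy.*

(c) *Standard objects go to standard objects, and costandard objects to costandard objects.*

(d) *Very pure complexes of weight $0$ correspond to (free-monodromic) tilting sheaves, and IC sheaves to indecomposable ones. The functor $\Psi_\Theta$ also sends tilting sheaves to very pure complexes, and indecomposable ones to IC sheaves.*

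(e) *The equivalences $\Phi_\Theta$ for the group $G^\vee$ can be chosen so that $\Psi$ is an equivalence of bimodule categories and $\Psi_\Theta$ respects right convolution.*

The four dualities in the Main Theorem of [BY] are $\Phi,\Phi_\Theta$ for $G$ and $\Psi,\Psi_\Theta$ for $G^\vee$.

### Previous work

Following Soergel [So] and Beilinson–Ginzburg–Soergel [BGS], the proof in [BY] constructs two functors to bimodules: equivariant cohomology $\mathbb H$, and a functor $\mathbb V$ given by Whittaker averaging over the infinite-dimensional big cell. Separate arguments show that each is monoidal and is fully faithful on suitable objects. The parabolic case then requires a comparison of comonads.

Bezrukavnikov–Riche [BR] and Taylor [Ta] gave other treatments of $\mathbb V$ for reductive groups. The most economical Kac–Moody treatment I know is by Eberhardt–Eteve [EE], who prove a $K$-theoretic and Betti analogue of $\Phi$. They also use two Soergel functors, with $\mathbb V$ defined by vanishing cycles, and they do not treat the parabolic–Whittaker case. Dhillon–Li–Yun–Zhu [DLYZ] describe the monodromic side for loop groups using an affine Whittaker model. Achar–Makisumi–Riche–Williamson [AMRW] prove a modular version for categories built from parity sheaves, using the Elias–Williamson presentation [EW].

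### What is new

The new ingredient is Theorem 3, whose proof rests on one application of Nakayama's lemma. It replaces both $\mathbb H$ and $\mathbb V$, their monoidality and full faithfulness theorems, and the separate argument for the parabolic case. It also gives the Frobenius semisimplicity we need.

We use no big cell, vanishing cycles, projective objects, t-structure on the completion, or presentation of the Hecke category. The only cohomology we compute is that of affine spaces, $\mathbb P^1$, tori and their classifying stacks.

We assume the Bruhat decomposition, the six operations with their $\infty$-categorical enhancement [LZ], and general facts on stable $\infty$-categories [HA]. The decomposition theorem is used only for (d). No result of [BY] is assumed.

Some ideas are borrowed. Lemma 2 is a variant of [BY, Appendix B] in the spirit of [HL], and §4.2 shortens Yun's construction of the completion. The relations in Lemma 4 are familiar from [EW]. Reduction to morphisms into the unit is standard for Soergel bimodules; see [Li]. For $\mathcal E$, Lemma 5 amounts to surjectivity of restriction from the equivariant cohomology of a Bott–Samelson variety to that of a fibre; compare [Hä]. The point here is that this surjectivity is formal, and that it determines the whole monoidal category.

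## 2. Separating Frobenius

Categories of sheaves are regarded as stable $\infty$-categories. "Generates" means generates under shifts and cones. A *line* is an object of $D^b_m(\mathrm{pt})$ with one-dimensional total cohomology, and a *twist* is a tensor product with a line.

Let $\mathcal U\subset D^b_m(\mathrm{pt})$ be the subcategory where Frobenius is unipotent. It is generated by $k$, whose endomorphism algebra has cohomology $k\oplus k[-1]$.

A $\mathcal U$-linear category is enriched in $\operatorname{Ind}\mathcal U$, the category of complexes with locally unipotent Frobenius action. Its mapping complexes are the derived Frobenius invariants of the enriched Homs. Write $\operatorname{Ext}^i_u(X,Y)$ for the cohomology of the enriched Hom. These groups have long exact sequences, and their elements can be composed and convolved. For constructible complexes, $\operatorname{Ext}^i_u$ is the generalized $1$-eigenspace of Frobenius on $\operatorname{Ext}^i$.

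**Lemma 2.** *Let $\mathcal A$ be a full additive subcategory generating a $\mathcal U$-linear category $\mathcal C$. Suppose that on $\mathcal A$ we have $\operatorname{Ext}^i_u=0$ for $i\ne0$, and that Frobenius acts trivially on $\operatorname{Ext}^0_u$. Then $\mathcal A$ is an ordinary category with morphism spaces $\operatorname{Ext}^0_u$, and*
$$K^b(\mathcal A)\otimes_k\mathcal U\xrightarrow{\sim}\mathcal C .$$
*This is compatible with $\mathcal U$-linear functors, monoidal structures and actions that preserve the subcategories $\mathcal A$.*

Here the tensor product is the stable category generated by pure tensors.

*Proof.* For $X,Y\in\mathcal A$, the mapping complex has cohomology $\operatorname{Ext}^0_u(X,Y)\otimes(k\oplus k[-1])$, as a module over the endomorphisms of $k$. In particular, the mapping spaces of $\mathcal A$ are discrete.

Additive functors from $\mathcal A$ to a stable $\infty$-category extend uniquely to exact functors on $K^b(\mathcal A)$ [BCKW, §7.4]. This gives the functor. Applied in each variable, it gives the compatibilities. By the first sentence, the functor is fully faithful on the generators $X\otimes k$, whose images generate $\mathcal C$. ∎

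## 3. The recognition theorem

Let a Coxeter group $(W,\Sigma)$ act faithfully on a finite-dimensional $k$-space $R_1$, with each $s\in\Sigma$ acting as a reflection. Choose nonzero $\alpha_s\in R_1$ with $s\alpha_s=-\alpha_s$. Put $R=\operatorname{Sym}R_1$, with $R_1$ in degree $1$, and $R^\Theta=R^{W_\Theta}$. For a word $x=(s_1,\dots,s_n)$, put
$$A_s=R\otimes_{R^s}R,\qquad A_x=A_{s_1}\otimes_R\cdots\otimes_RA_{s_n}.$$
The Bott–Samelson bimodule $A_x$ is a commutative graded ring with $k$ in degree $0$.

Let $\mathcal D$ be a monoidal stable category, linear over $D^b_m(\mathrm{pt})$. We write its product as $*$ or by juxtaposition. Fix a line $\mathbb T$ in even cohomological degree. In $\mathcal D$ and its module categories, put
$$X\{n\}=X\otimes\mathbb T^{n},\qquad \operatorname{Hom}^i(X,Y)=\bigoplus_{n\in\mathbb Z}\operatorname{Ext}^i_u(X\{n\},Y),\qquad \operatorname{Hom}=\operatorname{Hom}^0 .$$
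In this section, a morphism is an element of $\operatorname{Hom}$, and its *degree* is $n$. Triangles and isomorphisms of objects are taken in the original category.

Assume that we are given objects $\Delta_w,\nabla_w$ for $w\in W$ and $B_s$ for $s\in\Sigma$, satisfying the following.

- **(H1)** $\operatorname{Hom}(\mathbf 1,\mathbf 1)=R$, with trivial Frobenius action.
- **(H2)** $\Delta_e=\nabla_e=\mathbf 1$. If $l(uv)=l(u)+l(v)$, then $\Delta_u\Delta_v\cong\Delta_{uv}$ and $\nabla_u\nabla_v\cong\nabla_{uv}$. Also $\Delta_s\nabla_s\cong\nabla_s\Delta_s\cong\mathbf 1\{1\}$.
- **(H3)** $r*\mathrm{id}_{\Delta_s}=\mathrm{id}_{\Delta_s}*s(r)$ for $r\in R$.
- **(H4)** There are triangles $\Delta_s\to B_s\xrightarrow{\epsilon}\mathbf 1$ and $\mathbf 1\{1\}\xrightarrow{\eta}B_s\to\nabla_s$.

No coherence is required of the isomorphisms in (H2).

A *module of type $\Theta$* is a right $\mathcal D$-module category $\mathcal C$ with an object $m$ satisfying:

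- **(O)** The map $R\to\operatorname{Hom}(m,m)$ is bijective. The right $R$-module $\operatorname{Hom}^i(m\Delta_u,m\nabla_v)$ is free of rank one if $i=0$ and $W_\Theta u=W_\Theta v$, and is zero otherwise.

We assume that $(\mathcal D,\mathbf 1)$ is a module of type $\varnothing$. Put $B_x=B_{s_1}\cdots B_{s_n}$, and let $\epsilon_x:B_x\to\mathbf 1$ be the product of the maps $\epsilon$.

**Theorem 3.** *For every module $(\mathcal C,m)$ of type $\Theta$ there are graded isomorphisms*
$$\operatorname{Hom}(mB_x,mB_y)\cong\operatorname{Hom}_{R^\Theta\text{-}R}(A_x,A_y).$$
*They respect composition. Together with those for $(\mathcal D,\mathbf 1)$, they take convolution to $\otimes_R$. Frobenius acts trivially on these spaces, and $\operatorname{Hom}^i(mB_x,mB_y)=0$ for $i\neq0$.*

### 3.1. Rank one

**Lemma 4.** *After rescaling $\eta$, the following hold.*

1. *The two actions of $R$ identify $\operatorname{Hom}(B_s,B_s)$ with $A_s$, and $\eta\epsilon=c:=\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$.*
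2. *$B_s\Delta_s\cong B_s\{1\}\cong\Delta_sB_s$. The object $B_s\{-1\}$ is both a left and a right dual of $B_s$.*
3. *There is $\mu:B_s\to B_sB_s$ of degree $0$ with $(\epsilon*\mathrm{id})\mu=\mathrm{id}$. The degree $1$ part of $\operatorname{Hom}(\mathbf 1,B_sB_s)$ is spanned by $\mu\eta$.*

*Proof.* Drop the index $s$. By (O), $\operatorname{Hom}^*(\Delta,\mathbf 1)=0=\operatorname{Hom}^*(\mathbf 1,\nabla)$. Hence (H4) gives
$$\operatorname{Hom}^*(B,\mathbf 1)=R\epsilon,\qquad \operatorname{Hom}^*(\mathbf 1,B)=R\eta,\qquad \operatorname{Hom}^*(\Delta,B)=\operatorname{Hom}^*(\Delta,\Delta)=R .$$
So $\operatorname{Hom}^*(B,B)$ is the free right $R$-module on $\mathrm{id}$ and $\eta\epsilon$, and $\operatorname{Hom}^1(\mathbf 1,\Delta)=R/(\epsilon\eta)$. By (H3), every $r-s(r)$ kills the last module. Since $\epsilon\eta$ has degree $1$, we may rescale so that $\epsilon\eta=\alpha$.

The endomorphism $r*\mathrm{id}_B-\mathrm{id}_B*s(r)$ vanishes on $\Delta$, so it has the form $\eta r'\epsilon$. Composing with $\epsilon$ determines $r'$:
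$$r*\mathrm{id}_B-\mathrm{id}_B*s(r)=\eta\,\frac{r-s(r)}{\alpha}\,\epsilon .$$
Thus $A_s$ acts on $B$, and $c$ acts by $\eta\epsilon$. Since $1,c$ is a right basis of $A_s$, this proves (1).

We also obtain $\operatorname{Hom}^*(\mathbf 1,\Delta)=(R/\alpha)[-1]$. So extensions of $\mathbf 1$ by $\Delta$ in $\mathcal D$ form a one-dimensional space, and all nonsplit extensions have isomorphic middle terms.

The object $B$ has both duals, being an extension of invertible objects. Convolve the second triangle of (H4) with $\Delta$, or dualize it. This shows that $B\Delta\{-1\}$, $\Delta B\{-1\}$ and $B^\vee\{1\}$, for either dual $B^\vee$, are extensions of $\mathbf 1$ by $\Delta$. Like $B$, they have only scalar endomorphisms in degree $0$, so they are nonsplit. This proves (2).

Finally, consider the triangle $B\{1\}\cong\Delta B\to BB\to B$. The map $\mu$ exists because $\operatorname{Hom}^1(B,B)=0$. The last assertion holds because $\operatorname{Hom}(\mathbf 1,B\{1\})$ vanishes in degree $1$. ∎

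By (H4) and Lemma 4(2), $B_s\Delta_w$ is an extension of $\Delta_w$ and $\Delta_{sw}$, in some order and up to shifts $\{n\}$. The same holds for $\nabla$. For each of the $2^n$ subwords $\gamma$ of $x$, let $w_\gamma\in W$ be its product. Induction gives:

**(F)** *$B_x\Delta_u$ is an iterated extension of objects $\Delta_{w_\gamma u}\{n_\gamma\}$, one for each subword $\gamma$. The same holds with $\nabla$ in place of $\Delta$.*

Together with (O), this proves the vanishing assertion in Theorem 3.

### 3.2. Stalks are cyclic

For $Z\in\mathcal C$, define
$$F(Z)=\operatorname{Hom}_R(\operatorname{Hom}(Z,m),R),$$
using the right action of $R$. This functor is covariant in $Z$, and plays the role of the stalk at the base point. Put $F_x=F(mB_x)$. By Lemma 4(1), it is an $A_x$-module.

**Lemma 5.** *The $A_x$-module $F_x$ is generated by a single element $p_x$ of degree $0$, normalized by $p_x(m*\epsilon_x)=1$. The formula $\kappa(h)(a)=p_x(h\circ a)$ defines a bijection*
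$$\kappa:\operatorname{Hom}(mB_x,m)\to\operatorname{Hom}_{R^\Theta\text{-}R}(A_x,R).$$

*Proof.* Call $Z$ *even* if $\operatorname{Hom}^i(Z,m)$ vanishes for $i\ne0$ and is finite free over $R$ for $i=0$. Even objects are closed under extensions, and $F$ takes triangles of even objects to short exact sequences.

Up to a shift $\{n\}$, the inverse of $\Delta_w$ is $\nabla_{w^{-1}}$. So $m\Delta_v\Delta_w$ is even, by (O) and (H3). By (F), every object $mB_x\Delta_u\Delta_w$ is even.

We prove by induction on $x$ that, for all $w$, the graded $A_x$-module $F(mB_x\Delta_w)$ is cyclic, possibly zero. For empty $x$ this follows from (O) and (H3).

Put $X=mB_x$ and consider $F(XB_s\Delta_w)$. The isomorphism $B_s\Delta_s\cong B_s\{1\}$ identifies the endomorphism rings of these two objects, both of which are $A_s$. So cyclicity for $w$ is equivalent to cyclicity for $sw$, and we may assume $sw>w$. Then $\Delta_s\Delta_w\cong\Delta_{sw}$, and (H4) gives exact sequences
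$$0\to F(X\Delta_{sw})\to F(XB_s\Delta_w)\to F(X\Delta_w)\to0,$$
$$0\to F(X\Delta_s\Delta_{sw})\to F(XB_s\Delta_{sw})\to F(X\Delta_{sw})\to0 .$$
Splicing them gives an exact sequence of $A_x$-modules
$$F(XB_s\Delta_w\{1\})\xrightarrow{\ d\ }F(XB_s\Delta_w)\to F(X\Delta_w)\to0 .$$
Here $d$ is induced by the composite
$$B_s\{1\}\cong B_s\Delta_s\xrightarrow{\epsilon*\mathrm{id}}\Delta_s\to B_s .$$
By Lemma 4(1), $d$ is an element of degree $1$ in $A_s$. Its cokernel is cyclic by induction. By the graded Nakayama lemma, $F(XB_s\Delta_w)$ is cyclic over $A_{xs}$. This completes the induction.

The first exact sequence, with $w=e$, shows that $\epsilon_x$ induces a surjection $F_x\to F(m)=R$. So the generator of $F_x$ has degree $0$ and can be normalized as stated.

It follows that $\kappa$ identifies $\operatorname{Hom}(mB_x,m)$ with the right $R$-linear functionals on $A_x$ that factor through $F_x$. To determine these, let $Q=\operatorname{Frac}R$. Then
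$$A_x\otimes_RQ=\prod_\gamma Q,$$
and $r\in R$ acts from the left on the factor $\gamma$ by $w_\gamma^{-1}(r)$. The quotient $F_x\otimes_RQ$ is the product of some of these factors.

By (F), (O) and (H3), this quotient has one composition factor, with left action $w_\gamma^{-1}$, for each $\gamma$ with $w_\gamma\in W_\Theta$, and no others. Since $W$ acts faithfully, it is the product of exactly those factors.

Finally, by Galois theory, $w$ fixes $R^\Theta$ pointwise if and only if $w\in W_\Theta$. Since $F_x$ is torsion-free, a functional therefore factors through $F_x$ if and only if it is left $R^\Theta$-linear. ∎

### 3.3. Proof of Theorem 3

Let $\theta_x:A_x\to F_x$ be the surjection $a\mapsto ap_x$. Say that an $(R^\Theta,R)$-linear map $\varphi:A_x\to A_y$ *represents* $f:mB_x\to mB_y$ if
$$F(f*B_z)\circ\theta_{xz}=\theta_{yz}\circ(\varphi\otimes A_z)\qquad\text{for every word }z.$$
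This relation is preserved by sums, composites and $-*B_z$.

A representative is unique. Indeed, $A_s$ is self-dual through the pairing $a\otimes b\otimes b'\mapsto a\frac{b-s(b)}{\alpha_s}b'$. So there is a perfect bimodule pairing $A_y\otimes_RA_{\bar y}\to R$, where $\bar y$ is the reversed word. By Lemma 5 it factors through $\theta_{y\bar y}$. Taking $z=\bar y$ shows that only $0$ represents $0$.

For $f:B_x\to B_y$, say that an $R$-bimodule map $\varphi$ *universally represents* $f$ if $A_u\otimes\varphi$ represents $mB_u*f$ for all words $u$ and all modules $(\mathcal C,m)$. This relation is preserved by composition and convolution. Each $a\in A_x$ is universally represented by multiplication by $a$.

*Step 1: maps to the unit.* We claim that $g:B_x\to\mathbf 1$ is universally represented by $\kappa(g)$, formed in the module $(\mathcal D,\mathbf 1)$. Fix $u,z$ and consider
$$\operatorname{Hom}(B_x,\mathbf 1)\to F_{uz},\qquad g\mapsto F(mB_u*g*B_z)(p_{uxz}).$$
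This map has degree $0$. It is $R$-linear, with $R$ acting on $F_{uz}$ in the slot between $u$ and $z$. It is therefore an element of degree $0$ in $F_x^{\mathcal D}\otimes_RF_{uz}$, where $F_x^{\mathcal D}$ is formed in $(\mathcal D,\mathbf 1)$.

By Lemma 5, that element is a scalar multiple of $p_x\otimes p_{uz}$. Evaluating on $\epsilon_x$ and $\epsilon_{uz}$ shows that the scalar is $1$. Hence
$$F(mB_u*g*B_z)(p_{uxz})=p_x(g)\,p_{uz}.$$
Replace $g$ by $g\circ a$ with $a\in A_x$, and use linearity over $A_u$ and $A_z$. This proves the claim.

The same argument, applied to $g\mapsto F(g*B_z)(p_{xz})$, shows that every $g:mB_x\to m$ is represented by $\kappa(g)$.

*Step 2: coevaluation.* The map $\mu$ has degree $0$ and satisfies $\epsilon_{ss}\mu=\epsilon$. It therefore carries $p_{usz}$ to $p_{ussz}$. It commutes with $A_u$ and $A_z$, which generate $A_{usz}$. So it is universally represented by $a\otimes b\mapsto a\otimes1\otimes b$.

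By Step 1, $\epsilon$ is universally represented by the multiplication map $A_s\to R$, which is surjective. The map $\eta\epsilon=c$ is universally represented by this surjection followed by $r\mapsto rc$. Cancelling the surjection shows that $r\mapsto rc$ universally represents $\eta$.

By Lemma 4(2) and (3), the coevaluation $\mathbf 1\to B_sB_s$ is a multiple of $\mu\eta$. So it is universally represented.

*Step 3: all maps.* By duality, every $f:mB_x\to mB_y$ factors as
$$mB_x\xrightarrow{\mathrm{coev}}mB_xB_{\bar y}B_y\xrightarrow{g*B_y}mB_y$$
for a unique $g:mB_xB_{\bar y}\to m$. Thus $f$ is represented. Likewise every $f:B_x\to B_y$ is universally represented.

Taking representatives is therefore a functor compatible with convolution. In particular it carries duality data to duality data. By Lemma 5 it is bijective on morphisms with target $m$. By duality it is bijective on all morphisms.

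Frobenius acts $A_x$-linearly on $F_x$, by (H1). It fixes $p_x$, since it is unipotent and the degree $0$ part is one-dimensional. So it acts trivially on $F_x$, and hence on $\operatorname{Hom}(mB_x,m)$. The duality maps come from $\mathcal D$ and are Frobenius-invariant. So Frobenius acts trivially on every $\operatorname{Hom}(mB_x,mB_y)$. ∎

## 4. Verification of the hypotheses

Call $w$ *minimal* if it is the shortest element of $W_\Theta w$. On both sides we check (H1)–(H4) and the following statements.

- **(S1)** The strata carrying nonzero objects are indexed by the minimal $w$. For such $w$, the objects $m\Delta_w$ and $m\nabla_w$ are the $!$- and $*$-extensions of one object, whose twists generate the category on that stratum.
- **(S2)** $m\Delta_s\cong m\{1\}$ for $s\in\Theta$.
- **(S3)** $\operatorname{Hom}^*(m,m)=R$, and the Frobenius eigenvalues on $\operatorname{Ext}^*(m,m)$ are integer powers of $q$.

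These imply (O). By (S2) and (H2), we may assume that $u$ and $v$ are minimal. Then adjunction shows that $\operatorname{Ext}^*(m\Delta_u,m\nabla_v)$ vanishes for $u\ne v$. For $u=v$ it equals $\operatorname{Ext}^*(m\Delta_u,m\Delta_u)\cong\operatorname{Ext}^*(m,m)$, with the action of $R$ twisted by $u$.

On both sides, the usual normalized standard and costandard objects will be
$$m\Delta_w\otimes\mathbb T^{-l(w)/2},\qquad m\nabla_w\otimes\mathbb T^{-l(w)/2}.\tag{1}$$

### 4.1. The equivariant side

Take $\mathcal D=\mathcal E$, $\mathbb T=k[-2](-1)$ and $R_1=X^*(H)\otimes k$. Let $\Delta_w=j_{w!}k$ and $\nabla_w=j_{w*}k$, where $j_w$ is the inclusion of the Bruhat cell. Let $B_s$ be the constant sheaf on $P_s/B=\mathbb P^1$.

- (H1) is the computation of $H^*_B(\mathrm{pt})$.
- In (H2), the product formulas follow from $BuB\times^BBvB\cong BuvB$. The stalks of $\Delta_s\nabla_s$ and $\nabla_s\Delta_s$ are $H^*_c(\mathbb A^1)=\mathbb T$ at the base point and $H^*(\mathbb A^1,\mathrm{pt})=0$ elsewhere.
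- (H3) holds because the two maps from $B\backslash BsB/B$ to the classifying stack of $H$ differ by $s$.
- (H4) consists of the two localization triangles on $\mathbb P^1$.

In $\mathcal C=\mathcal E_\Theta$, let $m$ be the constant sheaf on the base point. Then $m*-$ is pushforward to $P_\Theta\backslash G$. This projection maps the cell of a minimal $w$ isomorphically onto its image, and contracts the cell $\mathbb A^1$ of $s\in\Theta$ to the base point. Since stabilizers are connected, (S1) and (S2) follow. (S3) is again the computation of $H_B^*(\mathrm{pt})$.

### 4.2. The completed category

The $U^\Theta U^-_\Theta$-orbits in $G/B$ are affine spaces indexed by $W$. If $sw<w$ for some $s\in\Theta$, the stabilizer of $wB$ contains a root subgroup on which $\chi$ is nontrivial. That orbit carries no nonzero equivariant complex. For minimal $w$, the orbit carries a rank one local system $\mathcal K_w$, and $M\mapsto\mathcal K_w\otimes M$ identifies $D^b_m(\mathrm{pt})$ with the category on the orbit.

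In particular, the $!$- and $*$-extensions of $\mathcal K_e$ agree. Call this object $\bar m$, normalized to be perverse of weight $0$. For minimal $w$, multiplication identifies $U^-_\Theta\times BwB/B$ with the orbit of $w$. So $\bar m*j_{w!}k$ and $\bar m*j_{w*}k$ are the two extensions of a twist of $\mathcal K_w$.

For $s\in\Theta$, the convolution $\bar m*k_{P_s/B}$ is constant along the fibres of $P_\Theta/B\to P_\Theta/P_s$, and its stalks vanish off the open orbit. That orbit is affine and contains no fibre, so the convolution is zero. Hence
$$\bar m*j_{s!}k\cong\bar m[-1]\qquad(s\in\Theta).\tag{2}$$

Let $\pi:G/U\to G/B$ be the projection, and let $\mathcal M^\circ_\Theta$ be generated by $\pi^!\overline{\mathcal M}_\Theta$. Define $\mathcal M_\Theta\subset\operatorname{Pro}(\mathcal M^\circ_\Theta)$ to consist of the pro-objects $X$, supported on finitely many orbits, for which $\pi_!X$ is constant. This is a stable subcategory. We make the same definition over each orbit.

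Let $V=X_*(H)\otimes k(1)$ be the Tate module of $H$. Put
$$\mathcal L_n=\omega_H\otimes\operatorname{Sym}(V)/(V^n),\qquad \mathbf 1=\text{“}\varprojlim\text{”}\,\mathcal L_n,$$
where $\omega_H$ is the dualizing complex and monodromy acts through the exponential. Homology of unipotent local systems on $H$ is computed by the Koszul complex, so the trace map gives $R\Gamma_c(H,\mathbf 1)=k$. The torsor $\pi$ is trivial over each orbit. There we have the free-monodromic object $\mathcal K_w\boxtimes\mathbf 1$, with $\pi_!(\mathcal K_w\boxtimes\mathbf 1)=\mathcal K_w$.

**Lemma 6.**

1. *The functor $\pi_!$ is conservative. It commutes with $j^*,j^!,j_!,j_*$ for inclusions $j$ of orbits.*
2. *Over the orbit of a minimal $w$, suppose that $\pi_!X=\mathcal K_w\otimes M$. Then $X$ is an iterated extension of the objects $(\mathcal K_w\boxtimes\mathbf 1)\otimes L$, where $L$ runs over the lines in a composition series of $M$. The last quotient can be taken to have Frobenius eigenvalue of smallest absolute value.*

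*Proof.* (1) If $\pi_!X=0$, then $X$ has no maps to the generators $\pi^!Y$, so $X=0$. Commutation with $j^*$ and $j_!$ is clear. For $j_*$ and $j^!$, it suffices to check the natural comparison maps on objects $\pi^!Y$. There they are isomorphisms, because locally on the base $\pi_!\pi^!Y=Y\otimes H_*(H)$.

(2) Choose a map $M\to L$ to a line, surjective on cohomology, whose eigenvalue $\lambda$ has smallest absolute value. By adjunction it gives a map $X\to(\mathcal K_w\boxtimes\mathcal L_1)\otimes L$. The obstruction and the ambiguity in lifting from $\mathcal L_n$ to $\mathcal L_{n+1}$ lie in the mapping complex from $M$ to $L\otimes\operatorname{Sym}^nV$. This complex vanishes, since $\lambda q^{-n}$ is not an eigenvalue on $M$.

We obtain $X\to(\mathcal K_w\boxtimes\mathbf 1)\otimes L$, which induces $M\to L$ under $\pi_!$. Apply induction on $\dim H^*(M)$ to its fibre, using (1) when $M=0$. ∎

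Thus the twists of the standard objects generate $\mathcal M_\Theta$. Moreover:

**(L)** *If $\pi_!X$ is a twist of a standard or costandard object, then $X$ is the corresponding free-monodromic object.*

**Convolution.** Extend $!$-convolution over $U$ termwise to pro-objects. Suppose that $\pi_!Y$ comes from an object $Y'\in\mathcal E$, as it does when $Y$ is standard or costandard. The projection formula then gives
$$\pi_!(X*Y)\cong(\pi_!X)*Y'.\tag{3}$$
So convolution preserves the completed categories.

The element $1\in\operatorname{Sym}V$ gives a map from the skyscraper sheaf at $1\in H$ to $\mathbf 1$, which becomes an isomorphism under $R\Gamma_c$. This map is therefore inverted by convolution with $H$-equivariant objects, and hence with all monodromic objects. So $\mathbf 1$ is a unit, and coherence of the unit is automatic [HA, §5.4.3]. Thus $\mathcal M$ is monoidal and acts on $\mathcal M_\Theta$.

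**Agreement with the definition in [BY].** There the objects are towers in the homotopy category of $\mathcal M_\Theta^\circ$ with constant $\pi_!$, bounded degrees, and weights bounded above. Our standard objects are such towers, and cones preserve these conditions. So we have a functor to their category.

For $X\in\mathcal M_\Theta$ and $Y\in\mathcal M^\circ_\Theta$, the groups $\pi_i\operatorname{Map}(X,Y)$ are finite-dimensional, by adjunction. Hence no $\lim^1$ terms occur, and the functor is fully faithful. A tower in the homotopy category lifts to the $\infty$-category, and so does a map from a constant object to its image under $\pi_!$. Isomorphisms of pro-objects are detected by mapping to constant objects, so the functor is essentially surjective.

Cofibre sequences give towers of distinguished triangles. Conversely, such a tower $X\to Y\to Z$ is isomorphic to the cofibre sequence of $X\to Y$. Indeed, the fill-in maps to the terms $Z_n$ form nonempty finite-dimensional affine spaces, so they can be chosen compatibly, and the five lemma applies.

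Finally, [BY] shifts both $\pi_!$ and convolution by $[\dim H]$. The functor $[-\dim H]$ converts our conventions to theirs.

### 4.3. The monodromic side

Take $\mathcal D=\mathcal M$, $\mathcal C=\mathcal M_\Theta$, $\mathbb T=k(1)$ and $R_1=X_*(H)\otimes k$. Using (L), define $\Delta_w,\nabla_w,m$ by
$$\pi_!\Delta_w=j_{w!}k[l(w)](l(w)),\qquad \pi_!\nabla_w=j_{w*}k[l(w)](l(w)),\qquad \pi_!m=\bar m .$$
The object $m$ is the Whittaker $!$-average of $\mathbf 1$, so $m*-$ is Whittaker averaging.

*(H2), (S1), (S2).* Apply $\pi_!$ and use (3) and (L). The assertions reduce to (H2) for $\mathcal E$, the description of $\bar m*j_{w!}k$ and $\bar m*j_{w*}k$, and (2). Generation is Lemma 6.

*(H1), (S3).* The object $m$ is the limit of a tower with graded pieces $\pi^!\bar m\otimes\operatorname{Sym}^nV$. Also $\operatorname{Ext}^*(m,\pi^!\bar m)=\operatorname{Ext}^*(\bar m,\bar m)=k$. Hence the action of $V$ on $\mathbf 1$ gives
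$$\operatorname{Ext}^*(m,m)=\prod_n\operatorname{Sym}^nV,\qquad \operatorname{Hom}^*(m,m)=R,$$
both in cohomological degree $0$. By dévissage, Ext groups in $\mathcal M_\Theta$ are the products of their generalized Frobenius eigenspaces, and $\operatorname{Ext}_u$ is again the generalized $1$-eigenspace.

*(H3).* Let $N$ be the constant sheaf on $U\dot sU$, extended by zero. For sheaves $K$ on $H$ we have $K*N\cong N*s(K)$, naturally in $K$. Take $K=\mathbf 1$. Then $\mathbf 1*N$ is a twist of $\Delta_s$, and the isomorphism $s(\mathbf 1)\cong\mathbf 1$ acts on $R$ by $s$.

*(H4).* Let $Z$ be the cone of $\Delta_s\to\nabla_s$. It lies over the base point, and
$$\pi_!Z=H^*(\mathbb G_m)[1](1)=k(1)[1]\oplus k .$$
Lemma 6 gives a triangle $\mathbf 1\to Z\to\mathbf 1\{1\}[1]$. Let $B_s$ be the fibre of $\nabla_s\to Z\to\mathbf 1\{1\}[1]$. This gives one triangle of (H4), and the octahedral axiom gives the other.

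## 5. Proof of Theorem 1(a)–(d)

Apply §4.1 to $G$ and §4.3 to $G^\vee$. Since $X^*(H)=X_*(H^\vee)$, both sides have the same ring $R$ with the same action of $W$. On either side, write $\mathcal C$ for $\mathcal E_\Theta$ or $\mathcal M_\Theta$, and $\overline{\mathcal C}$ for the corresponding barred category. Let $\rho:\mathcal C\to\overline{\mathcal C}$ be the forgetful functor or $\pi_!$, respectively.

**The equivalences.** Let $k_\lambda$ be the rank one mixed sheaf on a point with Frobenius eigenvalue $\lambda$. Put $L_\lambda=k_\lambda[-\operatorname{wt}\lambda]$ on the equivariant side, and $L_\lambda=k_{\lambda^{-1}}$ on the monodromic side. These lines correspond under $\phi$, and $L_q=\mathbb T$ on both sides.

Let $\mathcal A\subset\mathcal C$ consist of the finite sums of objects $mB_x\otimes L_\lambda$. It generates $\mathcal C$, by (H2), (H4) and (S1). By (F), (S3) and Theorem 3, it satisfies the hypotheses of Lemma 2.

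The morphisms from $mB_x\otimes L_\lambda$ to $mB_y\otimes L_\nu$ are the degree $n$ elements of $\operatorname{Hom}_{R^\Theta\text{-}R}(A_x,A_y)$ if $\lambda=q^n\nu$. They vanish if $\lambda/\nu\notin q^{\mathbb Z}$. Convolution concatenates words, multiplies the parameters $\lambda$, and tensors morphisms. No signs occur, since $\mathbb T$ has even cohomological degree.

This description is the same on both sides. Tensor the resulting equivalence of the categories $K^b(\mathcal A)$ with the automorphism of $\mathcal U$ that inverts Frobenius. By Lemma 2 we obtain $\Phi_\Theta$. It is monoidal for $\Theta=\varnothing$, and is a module functor in general.

The functor $\rho=-*\rho(\mathbf 1)$ preserves standard and costandard objects. In $\overline{\mathcal C}$, the Ext group from a standard to a costandard object is $k$ for equal strata and $0$ otherwise. In particular, $\rho$ kills the right action of $R_{>0}$. Induction along the flags (F), using the freeness in (O), gives
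$$\operatorname{Hom}^*(mB_x,mB_y)\otimes_Rk\xrightarrow{\sim}\operatorname{Hom}^*(\rho(mB_x),\rho(mB_y)).\tag{4}$$
Again only powers of $q$ occur as eigenvalues. So $\rho\mathcal A\subset\overline{\mathcal C}$ satisfies Lemma 2 and has the same description on both sides. This gives $\Psi_\Theta$, with $\Psi_\Theta\rho\cong\rho\Phi_\Theta$.

**(a).** Left convolution and the functors $m*-$ preserve the additive subcategories. On them they are given by tensor product and by restriction of bimodules, on both sides. Apply Lemma 2.

**(b).** The formula for twists and the statement on Chern classes hold by construction. The generalized $\lambda$-eigenspace of $\operatorname{Ext}^i(X,Y)$ is $\operatorname{Ext}^i_u(X\otimes k_\lambda,Y)$. Since $\operatorname{Ext}_u$ depends only on the $\mathcal U$-linear structure, the statement on Ext follows, compatibly with composition.

**(c).** Each of $\epsilon$ and $\eta$ spans its morphism space in $\mathcal A$, so $\Phi$ preserves them up to nonzero scalars. Hence $\Phi$ preserves $\Delta_s$ and $\nabla_s$. Now use (H2), (1) and the compatibility with $\rho$.

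**(d).** An object is very pure of weight $0$ exactly when it has both a standard and a costandard flag, with the normalized objects twisted by lines that are pure of weight $0$. It is tilting exactly when it has such flags with twists by lines in degree $0$. The functor $\phi$ exchanges these two classes of lines. So (b) and (c) give the assertions about very pure and tilting objects.

Let $x$ be a reduced word for a minimal $w$. By the decomposition theorem [BBD], $\mathrm{IC}_w$ is geometrically a summand of the very pure object $mB_x\otimes\mathbb T^{-l(w)/2}$. Frobenius acts trivially on the geometric endomorphisms of this object, so the projector is defined over $\mathbb F_q$. Its image is geometrically simple and perverse, with the normalized restriction to the open stratum, so it is $\mathrm{IC}_w$. Thus $\mathrm{IC}_w$ is very pure.

Its image under $\Phi_\Theta$ or $\Psi_\Theta$ is therefore tilting. By (b), the image has geometric endomorphism ring $\prod_n\operatorname{Ext}^{2n}(\mathrm{IC}_w,\mathrm{IC}_w)$. This ring is local, so the image is geometrically indecomposable.

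Conversely, let $T$ be a geometrically indecomposable tilting object, normalized on its open stratum $w$. Let $X$ be the very pure object corresponding to it under one of the equivalences. By (b), $\operatorname{Ext}^0(X,X)$ is the weight $0$ subalgebra of $\operatorname{Ext}^0(T,T)$, so it has no nontrivial idempotents. A pure complex is geometrically a sum of shifted simple perverse sheaves [BBD, 5.3.8 and 5.4.5]. Hence $X$ is a twist of an IC sheaf, and (c) shows that $X\cong\mathrm{IC}_w$. ∎

## 6. Proof of Theorem 1(e)

The four equivalences are now constructed. For the last compatibility, we recover the right action as the commutant of the left action.

For a fixed group, $\mathcal E,\mathcal M,\overline{\mathcal E},\overline{\mathcal M}$ form a 2-category with two objects under convolution. Let $\delta\in\overline{\mathcal M}$ and $\delta'\in\overline{\mathcal E}$ be the objects on the base point with $-*\delta=\pi_!$ and $-*\delta'=\pi^!$. The adjunction $(\pi_!,\pi^!)$ is given by maps $\mathbf 1\to\delta\delta'$ in $\mathcal M$ and $\delta'\delta\to\mathbf 1$ in $\mathcal E$.

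Let $I$ be the fibre of the first map and $C$ the cone of the second. The reduced homology of $H$ is built from shifts of $k(j)$ with $j\ge1$. Hence $C$, and by Lemma 6 also $I$, is built from shifts of $\mathbf 1(j)$ with $j\ge1$.

**Lemma 7.** *Right convolution gives fully faithful functors*
$$\mathcal E\to\operatorname{End}_{\mathcal M}(\overline{\mathcal M}),\qquad \mathcal M\to\operatorname{End}_{\mathcal E}(\overline{\mathcal E}).$$
*If the value of a module endofunctor at $\delta$, respectively $\delta'$, is a twist of a standard or costandard object, then that value determines it up to isomorphism.*

*Proof.* We use mapping complexes throughout. Let $\sigma,\tau\in\operatorname{End}_{\mathcal M}(\overline{\mathcal M})$ and put $\sigma_n=\sigma(-*C^n)$. There are triangles $\sigma_n(-*\delta'\delta)\to\sigma_n\to\sigma_{n+1}$. By adjunction they give fibre sequences
$$\operatorname{Map}(\sigma_{n+1},\tau)\to\operatorname{Map}(\sigma_n,\tau)\to\operatorname{Map}(\sigma(\delta C^n),\tau(\delta)).\tag{5}$$

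The map $\delta\to\delta C$ is zero by the triangle identity. So $\sigma_n\to\sigma_{n+1}$ is zero on each generator $X\delta$ of $\overline{\mathcal M}$. It follows that $\lim_n\operatorname{Map}(\sigma_nN,N')=0$ for all $N,N'$. Mapping complexes of module functors are limits of complexes of this form, so $\lim_n\operatorname{Map}(\sigma_n,\tau)=0$.

For $X,Y\in\mathcal E$ there are likewise fibre sequences
$$\operatorname{Map}(C^{n+1}X,Y)\to\operatorname{Map}(C^nX,Y)\to\operatorname{Map}(\delta C^nX,\delta Y).$$
Here $\operatorname{Map}(C^nX,Y)=0$ for large $n$, because the weights of $\operatorname{Ext}^*(X,Y)$ are bounded below. These sequences map to (5) for $\sigma=-*X$ and $\tau=-*Y$, by the identity on the third terms. Both towers have limit zero, so the maps on the middle terms are isomorphisms. This proves full faithfulness.

Now suppose that $\sigma(\delta)\cong\tau(\delta)$ is a twist of a standard or costandard object. Its geometric Ext algebra is $k$, while $\sigma(\delta C^n)$ is built from shifts of $\sigma(\delta)(j)$ with $j\ge n$. So the third term of (5) vanishes for $n\ge1$. The isomorphism therefore lifts to a map $\sigma\to\tau$. This map is invertible, because $\delta$ generates the module category.

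The second case is dual. Put $\tau_n=\tau(-*I^n)$ and use the fibre sequences
$$\operatorname{Map}(\sigma,\tau_{n+1})\to\operatorname{Map}(\sigma,\tau_n)\to\operatorname{Map}(\sigma(\delta'),\tau(\delta'I^n)).$$
The map $\delta'I\to\delta'$ is zero. In $\mathcal M$ we have $\operatorname{Map}(X,I^nY)=0$ for large $n$, because the weights of $\operatorname{Ext}^*(X,Y)$ are bounded above. The rest of the argument is unchanged. ∎

By (a), $\Psi$ identifies $\operatorname{End}_{\mathcal E(G)}\overline{\mathcal E}(G)$ with $\operatorname{End}_{\mathcal M(G^\vee)}\overline{\mathcal M}(G^\vee)$. By (b), (c) and Lemma 7, it matches right convolution by standard objects, costandard objects and their twists. It therefore induces a monoidal equivalence
$$\Phi':\mathcal E(G^\vee)\xrightarrow{\sim}\mathcal M(G)$$
for which $\Psi$ is a bimodule equivalence.

We check that $\Phi'$ can serve as $\Phi$ for $G^\vee$. It is semilinear over $\mathcal U$, satisfies the formula for twists, and satisfies (c). These were the only properties used to prove (d) and the statement on Ext.

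By Lemma 7, the restriction of $\Phi'$ to the base point is the same construction performed for the torus $H$. That construction is natural in automorphisms of $H$. So the induced automorphism of $R_1$ commutes with $GL(X_*(H))$, and is a scalar. Rescaling the isomorphism $\Phi'(\mathbf 1\{1\})\cong\mathbf 1\{1\}$ makes the scalar $1$, so Chern classes match logarithms of monodromy.

Through $\Phi'$, the category $\mathcal M_\Theta(G)$ is an $\mathcal E(G^\vee)$-module of type $\Theta$. As in §5, Theorem 3 and Lemma 2 give a module equivalence $\mathcal E_\Theta(G^\vee)\simeq\mathcal M_\Theta(G)$ with properties (a)–(d).

It remains to treat $\Psi_\Theta$. On either side, let $\mathcal T\subset\mathcal D$ and $\overline{\mathcal T}\subset\overline{\mathcal D}$ be generated by the twists of $\mathbf 1$ and $\rho(\mathbf 1)$. Passing from $\mathcal C$ to $\mathcal C\otimes_{\mathcal T}\overline{\mathcal T}$ applies $-\otimes^L_Rk$ to enriched Homs. So (4) gives $\mathcal C\otimes_{\mathcal T}\overline{\mathcal T}\simeq\overline{\mathcal C}$. Using this also for $\Theta=\varnothing$, we see that convolution induces an equivalence
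$$\mathcal C\otimes_{\mathcal D}\overline{\mathcal D}\simeq\overline{\mathcal C}.$$

Thus $\Phi_\Theta\otimes\Psi$ is an equivalence $\overline{\mathcal E}_\Theta(G)\simeq\overline{\mathcal M}_\Theta(G^\vee)$ that respects right convolution. Its composite with $\rho$ is $\rho\Phi_\Theta$. Since $\rho$ is full on $\mathcal A$, it agrees with $\Psi_\Theta$ on $\rho\mathcal A$. By Lemma 2 it agrees with $\Psi_\Theta$ everywhere. This completes the proof of Theorem 1. ∎
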